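# The spectral gap of dense random regular graphs by symmetrization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tikhomirov and Youssef proved that a uniform random $d$-regular graph with $n^\alpha\le d\le n/2$ has second eigenvalue $O(\sqrt d)$. They deduced this from a bound on the second singular value of random digraphs with prescribed, nearly regular degrees. We give a short, self-contained proof of both theorems. We consider the sum $Z$ of all switchings available in the adjacency matrix. For arbitrary degrees, Jensen's inequality reduces a bound on $\|Z\|$ to the case of independent signs. For nearly regular degrees, $\|Z\|$ controls the second singular value deterministically. The proof works for $d\ge\log n$ and gives failure probability at most $ne^{-2d}$.

## 1. Introduction

We write $\|\cdot\|$ for the Euclidean and operator norms, and $s_2(A)$ for the second largest singular value of $A$. For a graph $G$ with adjacency eigenvalues $\lambda_1\ge\dots\ge\lambda_n$, put $\lambda(G)=\max(|\lambda_2|,|\lambda_n|)$. Logarithms are natural.

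**Theorem 1** (Tikhomirov and Youssef [12, Theorems A and C]). *Fix $\alpha\in(0,1)$, $m\in\mathbb N$ and $K>0$. There are $L$ and $n_0$ such that, for $n\ge n_0$ and integer $d$, each of the following holds with probability at least $1-n^{-m}$.*

**(A)** *If $n^\alpha\le d\le n/2$ and $G$ is a uniform simple $d$-regular graph on $n$ vertices, then $\lambda(G)\le L\sqrt d$.*

**(C)** *Let $n^\alpha\le d\le 0.501n$, and let $A$ be uniform among the $n\times n$ zero-one matrices with row sums $(r_i)$ and column sums $(c_j)$, where*
$$
\sum_i e^{|r_i-d|/(K\sqrt d)}\le en,\qquad \sum_j e^{|c_j-d|/(K\sqrt d)}\le en. \tag{1}
$$
*Then $s_2(A)\le L\sqrt d$.*

Sets from which we sample are always assumed nonempty. The matrices in (C) are the adjacency matrices of the digraphs in [12], and (1) is the Orlicz norm hypothesis of [12] written out. Theorem B of [12], on regular digraphs and regular bipartite graphs, follows from the case $r_i=c_j=d$.

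### Previous work

For fixed $d$, Kahn and Szemerédi [7] introduced the standard method for proving $\lambda=O(\sqrt d)$, and Friedman [6] obtained the sharp bound $2\sqrt{d-1}+o(1)$. The Kahn–Szemerédi method was extended to $d=o(\sqrt n)$ by Broder, Frieze, Suen and Upfal [3], and to $d=O(n^{2/3})$ by Cook, Goldstein and Johnson [5]. Zhu [15] treated biregular bipartite graphs whose smaller degree is $O(n^{2/3})$, where $n$ is the size of the smaller side.

The 58-page paper [12] also uses this method. It first proves a concentration inequality for linear forms, using codegree estimates, martingales, bootstrapping and tensorization. It passes from (C) to (A) through a separate paper [13].

For undirected regular graphs of growing degree, Vu's conjecture $\lambda=(2+o(1))\sqrt{d(1-d/n)}$ is now known through the work of Bauerschmidt, Huang, Knowles and Yau [2], Sarid [10] and He [9]. These sharper results rest on Green function analysis, or on Fourier analysis combined with enumeration estimates. They do not cover (C). I know of no earlier short proof of either part of Theorem 1.

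### What is new

The main contribution is the proof. It uses no martingales, codegree or discrepancy estimates, or enumeration formulas, and it avoids the Kahn–Szemerédi argument. It also gives a more general statement, covering two models.

* **Matrix model.** $A=(a_{ij})$ is uniform among the $n\times N$ zero-one matrices with row sums $(r_i)$ and column sums $(c_j)$.
* **Graph model.** $A$ is the adjacency matrix of a uniform simple graph on $[n]$ with degrees $(r_i)$. Here $N=n$ and $c_i=r_i$.

Let $\mathbf 1\in\mathbb R^n$ be the all-ones vector, and let $\Pi=I-\frac1n\mathbf 1\mathbf 1^T$.

**Theorem 2.** *In either model, suppose that for some integer $d\ge1$,*
$$
|r_i-d|\le d/10\quad\text{for all } i,\qquad c_j\le\min(2d,\,2n/3)\quad\text{for all } j. \tag{2}
$$
*Put $\sigma=\big(\frac1n\sum_i(r_i-d)^2\big)^{1/2}$. Then for every integer $p\ge1$, with probability at least $1-ne^{-2p}$,*
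$$
s_2(A)\le\|\Pi A\|\le 10^5\sqrt{d+p}+40\sigma .
$$

Compared with Theorem 1, this lowers the threshold $n^\alpha$ to $\log n$, improves the probability bound, and makes $L$ independent of $\alpha$ and $m$. It also weakens hypothesis (1), and it covers irregular undirected graphs and dense unbalanced biregular graphs. We do not obtain the sharp constant of [2, 9, 10]. We neither use nor reprove the auxiliary concentration inequality [12, Theorem D].

### The switching matrix

A *rectangle* is a set of four positions $\rho=\{i,k\}\times\{j,l\}$ with $i<k$ and $j<l$. It is a *checkerboard* of $A$ if the restriction of $A$ to $\rho$ is
$$
\begin{pmatrix}1&0\\0&1\end{pmatrix}\quad\text{or}\quad\begin{pmatrix}0&1\\1&0\end{pmatrix}.
$$
Its *sign* $\varepsilon_\rho$ is $+1$ in the first case and $-1$ in the second. *Switching* $\rho$ replaces one pattern by the other, which preserves all row and column sums. Define
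$$
E_\rho=(e_i-e_k)(e_j-e_l)^T,\qquad Z(A)=\sum_{\rho\text{ checkerboard of }A}\varepsilon_\rho E_\rho .
$$
Thus each checkerboard contributes $+1$ at its two ones and $-1$ at its two zeros.

To see why $Z$ is useful, suppose $A$ is square with all row and column sums equal to $d$, and let $B=\Pi A$. Identity (4) below then becomes
$$
Z(A)=d(n-d)B+BB^TB,
$$
so $\|Z(A)\|\ge d(n-d)\|B\|$. On the other hand, disjoint checkerboards can be switched independently, and this will give $\|Z(A)\|=O(nd^{3/2})$.

**Sources of ideas.** Creating independent signs by matching columns within two rows is the idea of Cook's shuffling coupling [4]. Resampling pairs of rows also underlies the Curveball algorithm [11] and its recent analysis [8]. A cubic term arising from switchings, and its favourable sign, appear in He's moment estimates [9, Sections 2–3]. Lemma 3 is a crude form of a bound of Bandeira and van Handel [1], and we prove it by their comparison of walks. The passage to undirected graphs uses the standard decoupling by a random bipartition [14, Section 6.1].

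### Conventions

A *line* of a matrix is a row or a column. Fix an integer $p\ge1$, and for a random matrix $X$ write
$$
[X]_p=\big(\mathbb E\|X\|^{2p}\big)^{1/(2p)}.
$$
This is a norm. By Jensen's inequality, it does not increase under conditional expectation. We use three textbook facts.

* **(F1)** If $|x_{ij}|\le y_{ij}$ for all $i,j$, then $\|X\|\le\|Y\|$.
* **(F2)** If every line of $X$ has $\ell_1$-norm at most $t$, then $\|X\|\le t$.
* **(F3)** There is a set $\mathcal N$ of at most $9^s$ unit vectors in $\mathbb R^s$ such that $\|X\|\le2\max_{x,y\in\mathcal N}|x^TXy|$ for every $s\times s$ matrix $X$. (Take a $1/4$-net; see [14, Sections 4.2 and 4.4].)

## 2. Independent signs

**Lemma 3.** *Let $\Delta\ge1$ be an integer. Let $(b_{ij})$ be a fixed $n\times N$ matrix with entries in $[-1,1]$ and at most $\Delta$ nonzero entries in each line. Let $Y=(b_{ij}\xi_{ij})$, where the $\xi_{ij}$ are independent uniform signs. Then*
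$$
[Y]_p\le18\,\theta,\qquad\text{where }\ \theta=n^{1/(2p)}\sqrt{\Delta+p}.
$$

*Proof.* Let $\Gamma$ be the bipartite graph that joins row $i$ to column $j$ when $b_{ij}\ne0$. Let $W(\Gamma)$ be the number of closed walks of length $2p$ that start at a row and use every edge an even number of times. Put $s=\Delta+p$, and let $\Xi$ be an $s\times s$ matrix of independent uniform signs. Expanding the traces gives
$$
\mathbb E\|Y\|^{2p}\le\mathbb E\operatorname{tr}(YY^T)^p\le W(\Gamma),\qquad
W(K_{s,s})=\mathbb E\operatorname{tr}(\Xi\Xi^T)^p\le s\,\mathbb E\|\Xi\|^{2p}.
$$

The *shape* of a walk is obtained by renaming its vertices $1,\dots,v$ in order of first appearance. Consider a shape with $v$ vertices that contributes to $W(\Gamma)$. It occurs at most $n\Delta^{v-1}$ times in $\Gamma$, because each new vertex is a neighbour of the preceding vertex of the walk. It has at most $p$ vertices on each side, so it occurs at least $s(s-p)^{v-1}=s\Delta^{v-1}$ times in $K_{s,s}$. Hence $W(\Gamma)\le\frac ns W(K_{s,s})$, and therefore
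$$
[Y]_p\le n^{1/(2p)}[\Xi]_p .
$$

For unit vectors $x,y$, the variable $x^T\Xi y$ is a linear combination of independent signs with variance one. By termwise comparison, its $2s$-th moment is at most that of a standard Gaussian, which is $1\cdot3\cdots(2s-1)\le s^s$. So (F3) gives
$$
\mathbb E\|\Xi\|^{2s}\le 2^{2s}\,81^s\,s^s=(18\sqrt s)^{2s}.
$$
Since $p\le s$, it follows that $[\Xi]_p\le18\sqrt s$. ∎

## 3. The switching matrix is small

This step needs no regularity assumption.

**Lemma 4.** *Suppose all $r_i$ and $c_j$ are at most an integer $\Delta\ge 1$, and let $\theta$ be as in Lemma 3. Then $[Z(A)]_p\le72\,n\Delta\theta$ in the matrix model, and $[Z(A)]_p\le1200\,n\Delta\theta$ in the graph model.*

*Proof.* **Matrix model.** Partition the pairs $\{i,k\}$ of distinct rows into $n$ classes according to $i+k \bmod n$. The pairs within a class are disjoint. Fix a class $M$, and let $Z_M$ be the part of $Z(A)$ coming from checkerboards whose row pair lies in $M$. By the triangle inequality, it suffices to show
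$$
[Z_M]_p\le72\,\Delta\theta. \tag{3}
$$

For two rows $i,k$, let
$$
P_{ik}=\{j:\ a_{ij}=1,\ a_{kj}=0\},\qquad w_{ik}=\max(|P_{ik}|,|P_{ki}|)\le\Delta .
$$
The checkerboards in these rows correspond to the edges of the complete bipartite graph between $P_{ik}$ and $P_{ki}$. Given $A$, choose a uniform maximum matching of this graph, independently for each $\{i,k\}\in M$. By symmetry, each edge is chosen with probability $1/w_{ik}$.

Let $F$ be the set of chosen rectangles, recorded as sets of positions only. They are pairwise disjoint. Write $w_\rho=w_{ik}$ when $\rho$ has rows $i,k$, and set
$$
X=\sum_{\rho\in F}w_\rho\,\varepsilon_\rho E_\rho .
$$
Then $\mathbb E[X\mid A]=Z_M$, so $[Z_M]_p\le[X]_p$.

Switching a rectangle $\rho\in F$ with rows $i,k$ exchanges an element of $P_{ik}$ with its matched partner in $P_{ki}$. The sizes of these two sets do not change, and the other row pairs of $M$ are untouched. So $F$ is still a possible choice for the switched matrix, with the same weights. It also has the same conditional probability, because the number of maximum matchings depends only on the sizes of the sets. As $A$ is uniform, the switch preserves the probability of the pair $(A,F)$.

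Now condition on $F$ and on the entries of $A$ outside the rectangles of $F$. By the previous paragraph, the weights $w_\rho$ are fixed and all $2^{|F|}$ sign patterns are equally likely. In other words, **the signs $(\varepsilon_\rho)_{\rho\in F}$ are conditionally independent and uniform.**

Each rectangle of $F$ that meets a given line contains a one of $A$ in that line. By disjointness, at most $\Delta$ of them meet the line. Split $X$ into four matrices by keeping only the upper left, upper right, lower left or lower right corner of each rectangle. Conditionally, each of the four is distributed as $\Delta$ times a matrix covered by Lemma 3. Thus $[X]_p\le4\Delta\cdot18\theta$, first conditionally and then unconditionally. This proves (3).

**Graph model.** Write $Z(A)=Z'+Z''$, where $Z''$ collects the checkerboards that contain a diagonal position. Since the diagonal of $A$ is zero, such a checkerboard has the form $\{v,k\}\times\{v,j\}$ with $j$ and $k$ neighbours of $v$. A given row plays the role of $v$ in at most $n\Delta$ of them, and the role of $k$ in at most $n\Delta$. The same holds for columns. Each checkerboard contributes two entries $\pm1$ to a line that it meets, so (F2) gives $\|Z''\|\le4n\Delta$.

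For $S\subseteq[n]$, let $A^S$ be $A$ with all entries outside $S\times S^c$ replaced by zero. The checkerboards of $A^S$ are exactly those of $A$ that lie in $S\times S^c$. A rectangle with no diagonal position has four distinct indices, so it lies in $S\times S^c$ for exactly $1/16$ of all sets $S$. Other rectangles never do. Hence
$$
Z'=16\cdot2^{-n}\sum_{S\subseteq[n]}Z(A^S).
$$

Fix $S$, and condition on the edges inside $S$ and inside $S^c$. The remaining edges form a uniform bipartite graph with the residual degrees. So $A^S$ conditionally follows the matrix model, with line sums at most $\Delta$ (some of them zero). The first part gives $[Z(A^S)]_p\le72\,n\Delta\theta$. Therefore
$$
[Z(A)]_p\le16\cdot72\,n\Delta\theta+4n\Delta\le1200\,n\Delta\theta .\qquad ∎
$$

## 4. The switching matrix controls the spectrum

This step is deterministic.

**Lemma 5.** *Every $n\times N$ zero-one matrix $A$ satisfying (2) obeys*
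$$
\|\Pi A\|\le\frac{10\,\|Z(A)\|}{nd}+40\sigma .
$$

*Proof.* Fix rows $i,k$, and write $P=P_{ik}$ and $Q=P_{ki}$. The checkerboards in these two rows contribute the vector $|Q|\mathbf 1_P-|P|\mathbf 1_Q$ to row $i$ of $Z(A)$. Twice this vector equals
$$
(|P|+|Q|)(\mathbf 1_P-\mathbf 1_Q)-(|P|-|Q|)(\mathbf 1_P+\mathbf 1_Q).
$$
Here $|P|-|Q|=r_i-r_k$, while $|P|+|Q|$ is the Hamming distance between the two rows, namely
$$
h_{ik}=r_i+r_k-2(AA^T)_{ik}.
$$
Summing over $k$, we obtain
$$
2Z(A)_{ij}=\sum_k h_{ik}(a_{ij}-a_{kj})-\sum_k(r_i-r_k)\,|a_{ij}-a_{kj}| .
$$
Call the second sum $R_{ij}$. Let $H=(h_{ik})$, and let $D$ be diagonal with $D_{ii}=\sum_kh_{ik}$. In matrix form, the identity reads
$$
2Z(A)=(D-H)A-R. \tag{4}
$$

**The main term.** If $x\perp\mathbf 1$, then $x^THx=-2\|A^Tx\|^2\le0$. Also, by (2),
$$
D_{ii}\ge\sum_k|P_{ik}|=\sum_j a_{ij}(n-c_j)\ge0.9d\cdot\frac n3=0.3\,nd .
$$
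So for $x\perp\mathbf 1$ we have $x^T(D-H)x\ge0.3\,nd\,\|x\|^2$, and hence $\|(D-H)x\|\ge0.3\,nd\,\|x\|$. Since $(D-H)\mathbf 1=0$, it follows that
$$
\|(D-H)A\|=\|(D-H)\Pi A\|\ge0.3\,nd\,\|\Pi A\|. \tag{5}
$$

**The remainder.** (For regular graphs $R=0$, and this paragraph is not needed.) Put $u_i=|r_i-d|$ and $U=\operatorname{diag}(u)$. Then
$$
|R_{ij}|\le\sum_k(u_i+u_k)(a_{ij}+a_{kj}).
$$
The right side is the $(i,j)$ entry of
$$
\big(nU+u\mathbf 1^T+\mathbf 1u^T+(\mathbf 1^Tu)I\big)A
=nU\,\Pi A+\big(2u\mathbf 1^T+\mathbf 1u^T+(\mathbf 1^Tu)I\big)A .
$$
Each of $u\mathbf 1^T$, $\mathbf 1u^T$ and $(\mathbf 1^Tu)I$ has norm at most $\sqrt n\,\|u\|=n\sigma$. Moreover, $\|U\|\le d/10$ by (2), and $\|A\|\le2d$ by (2) and (F2). So (F1) gives
$$
\|R\|\le0.1\,nd\,\|\Pi A\|+8nd\sigma. \tag{6}
$$

Combining (4), (5) and (6) yields $0.2\,nd\,\|\Pi A\|\le2\|Z(A)\|+8nd\sigma$, which is the claim. ∎

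## 5. Proofs of the theorems

*Proof of Theorem 2.* The matrix $A-\Pi A$ has rank at most one, so $s_2(A)\le\|\Pi A\|$. Apply Lemma 4 with $\Delta=2d$, and then Markov's inequality to $\|Z(A)\|^{2p}$. With probability at least $1-ne^{-2p}$,
$$
\|Z(A)\|\le2400\,e\,nd\sqrt{2d+p}\le10^4\,nd\sqrt{d+p}.
$$
Lemma 5 completes the proof. ∎

*Proof of Theorem 1.* We apply Theorem 2 with $p=d$. Since $d\ge n^\alpha$, the failure probability $ne^{-2d}$ is at most $n^{-m}$ once $n$ is large in terms of $\alpha$ and $m$.

**(A)** Use the graph model. Condition (2) holds and $\sigma=0$. The symmetric matrix $\Pi A=A-\frac dn\mathbf 1\mathbf 1^T$ has eigenvalues $0,\lambda_2,\dots,\lambda_n$. Hence
$$
\lambda(G)=\|\Pi A\|\le10^5\sqrt{2d}.
$$

**(C)** Use the matrix model. By (1), all $|r_i-d|$ and $|c_j-d|$ are at most $K\sqrt d\,\log(en)$. This is at most $d/10$ once $n$ is large in terms of $\alpha$ and $K$. In particular $c_j\le1.1d<2n/3$, so (2) holds. Since $x^2\le e^x$ for $x\ge0$, condition (1) also gives $\sigma^2\le eK^2d$. Hence
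$$
s_2(A)\le\big(10^5\sqrt2+40\sqrt e\,K\big)\sqrt d .\qquad ∎
$$
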